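# Nerves and group quotients: an optimal finite criterion and a realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An action of a group $G$ on a small category $K$ gives a comparison map $\lambda:NK/G\to N(K/G)$. Babson and Kozlov proved that $\lambda$ is an isomorphism exactly when an infinite sequence of conditions $(C_2),(C_3),\dots$ holds. We show that for a finite group of sectional rank $r$ the single condition $(C_{2r+1})$ suffices, and that this index is optimal for every nontrivial finite group. We also determine what $\lambda$ can be when no condition is assumed: up to homotopy, the comparison maps of finite posets are exactly the 2-connected maps of finite complexes. Consequently it is undecidable whether $\lambda$ is a homotopy equivalence.

## 1. Introduction

Let a group $G$ act on a small category $K$. Write $K/G$ for the colimit of the action in $\mathbf{Cat}$, $N$ for the nerve, and $NK/G$ for $(NK)/G$. We identify simplicial sets with their realizations. The Main Problem of Babson and Kozlov [BK] is to understand the relation between the two ends of the canonical map
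$$\lambda:NK/G\longrightarrow N(K/G).$$
The main cases of interest are posets and, more generally, *loopfree* categories, in which all endomorphisms and isomorphisms are identities.

### Previous results

Consider a chain $x_0\xrightarrow{m_1}\cdots\xrightarrow{m_t}x_t$ and a morphism $m'\in Gm_t$ with source $x_{t-1}$.

* Condition $(C_t)$ says that for all such data some $g\in G$ fixes $m_1,\dots,m_{t-1}$ and sends $m_t$ to $m'$.
* Condition $(R)$ says that for all such data with $t=2$ we have $m'm_1\in G(m_2m_1)$.

Identities are allowed in chains, so $(C_{t+1})\Rightarrow(C_t)$. Also $(C_2)\Rightarrow(R)$, and $(C_1)$ always holds.

**Theorem BK** ([BK, Propositions 3.1, 3.3 and Theorem 3.4]). *The map $\lambda$ is surjective, and bijective on vertices. It is bijective on edges iff $(R)$ holds. For $t\ge2$, it is bijective in degrees $\le t$ iff $(C_t)$ holds. Thus $\lambda$ is an isomorphism iff $(C_t)$ holds for all $t$.*

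To my knowledge this is the best general result on $\lambda$ so far. The isomorphism criterion reappears as [Ko, Theorem 14.14] and is quoted in that form in the recent paper [Ca]. Example 3.5 of [BK] shows that no single $(C_t)$ suffices for all groups. Lehmann [Leh] showed that equivariant closure operators on a poset induce collapses of both $NK/G$ and $N(K/G)$.

The closest precedent I know for our realization theorem is due to Leary–Nucinkis [LN] and Leary [Lea]: every connected complex is homotopy equivalent to the quotient of an aspherical complex by an involution. That result prescribes one space, whereas we prescribe both quotients and the map between them.

### New results

For a finite group $H$, the *sectional rank* $r(H)$ is the largest $k$ such that some subgroup of $H$ surjects onto $(\mathbb Z/p)^k$ for some prime $p$.

**Theorem A (optimal finite criterion).** *Let $r\ge1$.*

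1. *Suppose $G$ acts on a small category $K$, and every object stabilizer is finite of sectional rank at most $r$. Then $\lambda$ is an isomorphism if and only if $(C_{2r+1})$ holds.*
2. *Every finite group $G$ with $r(G)=r$ acts on a finite loopfree category so that $(C_{2r})$ holds but $\lambda$ is not even a rational homology equivalence. For a suitable $G$ with $r(G)=r$, the category can be taken to be a poset.*
3. *If $G$ is finite nilpotent with $r(G)=r$ and $K$ is a poset, then $\lambda$ is an isomorphism if and only if $(C_{\max(2,r)})$ holds. This index is optimal for every such $G$.*

So for each nontrivial finite group $G$, the least $t$ such that $(C_t)$ forces $\lambda$ to be an isomorphism is exactly $2r(G)+1$. For example, $(C_3)$ suffices for all finite cyclic groups and all groups of squarefree order.

A map is *$n$-connected* if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. Two maps are *equivalent* if they form a homotopy commutative square with two homotopy equivalences.

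**Theorem B (realization).** *Fix a nontrivial finite group $G$. For a map $f$ of finite connected CW complexes, the following are equivalent.*

1. *$f$ is 2-connected.*
2. *$f$ is equivalent to $\lambda$ for an action of $G$ on a finite loopfree category.*
3. *$f$ is equivalent to $\lambda$ for an action of some finite elementary abelian 2-group on a finite poset.*

This answers the Main Problem of [BK] up to homotopy for finite posets. For instance, $NK/G$ can be contractible while $N(K/G)$ is any 2-connected finite complex. Conversely, $N(K/G)$ can be contractible while $NK/G$ is any simply connected finite complex. In (3) the group is allowed to depend on $f$.

It follows that Theorem BK has no effective analogue for homotopy equivalences.

**Corollary C.** *No algorithm decides, given a finite poset and a group of automorphisms of it, whether $\lambda$ is a homotopy equivalence.*

In contrast, the weak condition $(R)$ already constrains homology in every degree.

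**Theorem D.** *If $G$ is finite and $(R)$ holds, then $\lambda$ is split surjective on $H_*(-;\mathbb Z[1/|G|])$. In particular,*
$$\dim H_i(N(K/G);\mathbb Q)\le\dim H_i(NK;\mathbb Q)^G\quad\text{for all }i.$$

Proposition 4.1 of [BK] gives equality when all $(C_t)$ hold. Theorem B applied to $*\to S^3$ shows that the inequality can fail without $(R)$.

## 2. General facts and the proof of Theorem D

Let $\tau_1$ be the left adjoint of $N$. The category $\tau_1X$ is generated by the edges of $X$, with degenerate edges as identities and one relation for each triangle. Since $\tau_1$ preserves colimits and $\tau_1N=\mathrm{id}$, we have
$$K/G=\tau_1(NK/G),\tag{2.1}$$
and $\lambda$ is the unit of the adjunction.

The map $\lambda$ is unchanged if we inflate an action along a surjection of groups. It is also unchanged if we induce an action from $H\le G$, replacing $K$ by the disjoint union $G\times_HK$. By Theorem BK, both operations preserve the truth or falsity of each $(C_t)$.

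The next fact is formal and is not claimed as new.

**Proposition 2.1.** *The map $\lambda$ is always 2-connected.*

*Proof.* Put $X=NK/G$. The fundamental groupoids of $X$ and $N\tau_1X$ are both the groupoid completion of $\tau_1X$. This handles $\pi_0$ and $\pi_1$.

Filling inner horns gives a weak equivalence $X\to Y$, where $Y$ is a quasi-category and $\tau_1X=\tau_1Y$. By the Boardman–Vogt theorem [Ci, §1.6], every morphism of $\tau_1Y$ is represented by an edge, and three edges bound a triangle exactly when the corresponding relation holds in $\tau_1Y$. So $Y\to N\tau_1Y$ has a section over the 2-skeleton, and is therefore surjective on $\pi_2$. ∎

**Proof of Theorem D.** By $(R)$, the morphisms of $K/G$ are the orbits of morphisms of $K$. Let $s=(M_1,\dots,M_n)$ be a simplex of $N(K/G)$, with vertex orbits $O_0,\dots,O_n$. Let $\mathcal L(s)$ be its set of lifts to $NK$. Then
$$|\mathcal L(s)|=|O_0|\prod_{i=1}^n\frac{|M_i|}{|O_{i-1}|},$$
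which is a unit in $\mathbb Z[1/|G|]$.

Each face map $d_i:\mathcal L(s)\to\mathcal L(d_is)$ has fibres of constant size. For $i=0$ or $n$, a fibre corresponds to the members of $M_1$ with a given target, or of $M_n$ with a given source. For $0<i<n$, it corresponds to the factorizations $m=m_{i+1}m_i$, with $m_j\in M_j$, of a given $m$ in the orbit $M_{i+1}\circ M_i$. In each case the count is $G$-invariant and the given datum ranges over a single orbit.

Hence sending $s$ to the average of its lifts commutes with every $d_i$. This defines a section of $C_*(NK)\to C_*(N(K/G))$ on unnormalized chains with coefficients in $\mathbb Z[1/|G|]$. Projecting to $C_*(NK/G)$ gives a section of $\lambda_*$. The inequality follows from $H_i(NK/G;\mathbb Q)\cong H_i(NK;\mathbb Q)^G$. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $H$ be a finite group and let $\Omega_1,\dots,\Omega_k$ be $H$-sets whose sizes are divisible by a prime $p$. If $H$ is transitive on $\prod_i\Omega_i$, then $k\le r(H)$.*

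*Proof.* Let $P$ be a Sylow $p$-subgroup, and write $a_p$ for the $p$-part of an integer $a$. In a transitive $H$-set $\Omega$, every $P$-orbit has size divisible by $|\Omega|_p$, because $|P_\omega|$ divides $|H_\omega|_p$. The orbit sizes are powers of $p$ summing to $|\Omega|$, so some orbit has size exactly $|\Omega|_p$.

Choose such an orbit $O_i\cong P/P_i$ in each $\Omega_i$. The $P$-invariant set $\prod O_i$ has size $|\prod\Omega_i|_p$, so it is a single $P$-orbit. Each $P_i$ is proper, and so lies in a normal subgroup $M_i$ of index $p$ in $P$. Thus $P$ is transitive on $\prod P/M_i$. Equivalently, $P\to\prod P/M_i\cong(\mathbb Z/p)^k$ is surjective. ∎

### A first failure singles out a prime

Assume that object stabilizers are finite. Given a chain $x_0\to\cdots\to x_n$ and a nonempty set $I\subseteq[0,n]=\{0,\dots,n\}$, let $G_I$ be the stabilizer of the face of this simplex indexed by $I$. For example, $G_{i,j}$ is the stabilizer of the composite $x_i\to x_j$.

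The members of $Gm_n$ with source $x_{n-1}$ are the $hm_n$ with $h\in G_{n-1}$. So $(C_n)$ says that, for every chain,
$$G_{n-1}=G_{[0,n-1]}\,G_{n-1,n}.$$
The two factors lie in $G_{n-1}$ and intersect in $G_{[0,n]}$. Therefore
$$|G_{[0,n]}|\ \ge\ \frac{|G_{[0,n-1]}|}{[G_{n-1}:G_{n-1,n}]},\tag{3.1}$$
and $(C_n)$ says that equality always holds.

Suppose that $n\ge3$, that $(C_{n-1})$ holds, and that $(C_n)$ fails. Fix a chain for which (3.1) is strict. For $I=\{i_0<\dots<i_k\}$ define the rational number
$$\mu(I)=|G_{i_0}|\Big/\prod_{j=1}^k[G_{i_{j-1}}:G_{i_{j-1},i_j}].$$
Applying the equality case of (3.1) to faces gives
$$|G_I|=\mu(I)\ \text{ for }I\subsetneq[0,n],\qquad \theta:=\frac{|G_{[0,n]}|}{\mu([0,n])}>1.\tag{3.2}$$

Put $I_i=\{i-1,i,i+1\}\cap[0,n]$. By cancellation, the ratio
$$\delta_i=\mu(I\setminus\{i\})/\mu(I)\tag{3.3}$$
is the same for all $I\supseteq I_i$. Since $n\ge3$, the set $I_i$ is proper. So (3.2) shows that $\delta_i=[G_{I_i\setminus\{i\}}:G_{I_i}]$ is an integer. Taking $I=[0,n]$ instead shows that
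$$\delta_i/\theta=[G_{[0,n]\setminus\{i\}}:G_{[0,n]}]$$
is also an integer. As $\theta>1$, some prime $p$ divides the numerator of $\theta$ in lowest terms. We conclude that
$$p\mid\delta_i\quad\text{for all }0\le i\le n.\tag{3.4}$$

### Proof of (1)

Necessity is part of Theorem BK. Suppose $(C_{2r+1})$ holds but $\lambda$ is not an isomorphism. Then the first failing condition $(C_n)$ has $n\ge2r+2$, and we use the notation above.

Let $O$ and $E$ be the sets of odd and even elements of the proper subset $I=[0,2r+1]$. Put $H=G_O$, and put $H_i=G_{O\cup\{i\}}$ for $i\in E$. Every pair of consecutive elements of $I$ lies in some $O\cup\{i\}$, so $\bigcap_{i\in E}H_i=G_I$. The neighbours of each $i\in E$ lie in $O$, so (3.2) and (3.3) give
$$[H:H_i]=\delta_i,\qquad [H:G_I]=\prod_{i\in E}\delta_i.$$
Hence $H$ is transitive on $\prod_{i\in E}H/H_i$. By (3.4) and Lemma 3.1, $r(H)\ge|E|=r+1$. This is impossible, since $H$ fixes the object $x_1$. ∎

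### Proof of (2)

By inflation and induction, it suffices to treat the group
$$V=\Big\{(v_0,\dots,v_r)\in\mathbb F_p^{r+1}:\sum v_i=0\Big\}\cong(\mathbb Z/p)^r.$$
Let $K$ have objects $0,\dots,2r+1$. Put $K(2i,2i+1)=\mathbb F_p$ for $0\le i\le r$. Let every other set $K(a,b)$ be a singleton if $a\le b$, and empty if $a>b$. Composition is then forced. Let $v\in V$ fix all objects and translate $K(2i,2i+1)$ by $v_i$.

The group $V$ surjects onto any $r$ of the coordinates. So there is one orbit of nondegenerate simplices on each proper nonempty set of objects, and there are $p$ orbits on the full set. Thus $NK/V$ consists of $p$ copies of $\Delta^{2r+1}$ glued along their boundaries.

Since $2r+1\ge3$, (2.1) gives $N(K/V)=\Delta^{2r+1}$. So $\lambda$ is bijective in degrees $\le2r$, and $(C_{2r})$ holds. But $\lambda$ kills $H_{2r+1}(NK/V;\mathbb Q)\cong\mathbb Q^{p-1}$.

For a poset example, choose distinct odd primes $p_0,\dots,p_r$. Let $K$ be the ordinal sum of the vertex–edge posets of the $p_i$-gons. It has $2r+2$ levels. The product $W$ of the dihedral groups acts simply transitively on its maximal chains. Let $G\le W$ be the kernel of the product of the orientation characters. Its Sylow 2-subgroups are isomorphic to $(\mathbb Z/2)^r$ and its other Sylow subgroups are cyclic, so $r(G)=r$.

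Every nonmaximal chain is fixed by a reflection. Hence $G$, like $W$, is transitive on the chains occupying any given proper set of levels. It has two orbits of maximal chains. So $NK/G$ consists of two copies of $\Delta^{2r+1}$ glued along their boundaries, and we conclude as before. ∎

### Proof of (3)

It suffices to show that a first failure at $n\ge3$ forces $n\le r$. Take $p$ as in (3.4), and let $P$ be the Sylow $p$-subgroup of $G$. Since $P$ is normal, $|M|_p=|M\cap P|$ for every $M\le G$.

Put $I=[0,n-1]$. We claim that $p$ divides $[G_{I\setminus\{i\}}:G_I]$ for every $i\in I$. For $i\le n-2$ this index is $\delta_i$. For $i=n-1$ it is $[G_{n-2}:G_{n-2,n-1}]$. Since $p\mid\delta_{n-1}$ and $K$ is a poset, some element of $P$ fixes $x_{n-2}$ and $x_n$ but moves $x_{n-1}$. So $p$ divides this index too.

Thus for each $i\in I$ there is $g_i\in P$ that moves $x_i$ and fixes $x_j$ for all $j\in I\setminus\{i\}$. No $g_i$ lies in the subgroup generated by the others. By the Burnside basis theorem, $\langle g_0,\dots,g_{n-1}\rangle$ surjects onto $(\mathbb Z/p)^n$. Hence $n\le r$.

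For optimality when $r\ge2$, let $V$ act by translations on the ordinal sum of $r+1$ copies of the antichain $\mathbb F_p$. This action satisfies $(C_{r-1})$ but not $(C_r)$. For $p=2$ it is [BK, Example 3.5], where the stated indices are too large by one. When $r=1$, the diagonal action of $\mathbb Z/p$ on the ordinal sum of three copies violates $(C_2)$. Now inflate and induce. ∎

## 4. Two constructions

We use two standard facts freely. Natural transformations give homotopies of nerves, equivariantly if they are equivariant. Attaching cells or cones respects homotopy equivalences and homotopies of attaching maps; we call this *gluing*.

We also use the following description of links (compare [Ko, §10.3.3] and the sink lemma of [Ca]).

> **(L)** Let $c$ be an object of a finite loopfree category $K$, and let $K'$ be the full subcategory on the other objects. Then $NK$ is obtained from $NK'$ by attaching a cone on the join $N(K'\downarrow c)*N(c\downarrow K')$.

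Indeed, a chain through $c$ is a pair of possibly empty chains, one in each comma category.

### 4.1. Imposing relations

Let $G$ be a finite abelian group, written additively. Let $\mathcal C$ be a finite loopfree category and $w:\mathcal C\to G$ a functor. The covering category $\widetilde{\mathcal C}$ has objects $(x,g)$, and one morphism $(x,g)\to(y,g+w(m))$ for each $m:x\to y$ and $g\in G$. The group $G$ acts freely by translation, with $N\widetilde{\mathcal C}/G=N\mathcal C$ and $\widetilde{\mathcal C}/G=\mathcal C$.

A *pencil* is a set $\rho\subseteq\mathcal C(a,b)$, with $a\ne b$, that $w$ maps bijectively onto a coset of a subgroup $H_\rho\le G$. Given a finite set $\mathcal R$ of pencils, we define a $G$-category $K=K(\mathcal C,\mathcal R)$ containing $\widetilde{\mathcal C}$.

For each $\rho\in\mathcal R$ and each coset $U\in G/H_\rho$, add an object $c=(\rho,U)$, and put
$$c^-=\{a\}\times U,\qquad c^+=\{b\}\times(U+w(\rho)).$$
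For $\alpha\in c^-$ and $\beta\in c^+$, exactly one member of $\rho$ lifts to a morphism $\ell_c(\alpha,\beta):\alpha\to\beta$. For an object $y$ of $\widetilde{\mathcal C}$, put $y^\pm=\{y\}$ and $\ell_y=\mathrm{id}$. Define
$$K(y,y)=\{\mathrm{id}\},\qquad K(y,y')=\bigsqcup_{\beta\in y^+,\ \alpha\in y'^-}\widetilde{\mathcal C}(\beta,\alpha)\quad(y\ne y').\tag{4.1}$$
To compose through $y'$, insert the appropriate $\ell_{y'}$ and compose in $\widetilde{\mathcal C}$. A directed cycle would give one in $\mathcal C$, so this defines a finite loopfree category, on which $G$ acts by translation.

Equivalently, $K$ is obtained from $\widetilde{\mathcal C}$ by adjoining the objects $c$ and arrows $\alpha\to c\to\beta$, subject to their composites being $\ell_c(\alpha,\beta)$.

Let $\mathcal C/\mathcal R$ be the quotient of $\mathcal C$ by the congruence that identifies the members of each pencil.

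**Lemma 4.1.** *The functor $\mathcal C\to K/G$ induces a homotopy equivalence $N(\mathcal C/\mathcal R)\to N(K/G)$.*

*Proof.* For each $\rho$, the adjoined arrows $\alpha\to c$ form one orbit, as do the arrows $c\to\beta$. So $K/G$ is obtained from $\mathcal C$ by adjoining, for each $\rho$, arrows $a\xrightarrow{j}c_\rho\xrightarrow{k}b$ with $kj=f$ for all $f\in\rho$. This gives a functor $\iota:\mathcal C/\mathcal R\to K/G$.

Define a left inverse $\pi$ by $\pi(c_\rho)=a$, $\pi(j)=\mathrm{id}$ and $\pi(k)=[f]$. The arrows $j$, together with identities, form a natural transformation $\iota\pi\Rightarrow\mathrm{id}$. ∎

For a pencil $\rho$, let $\Theta(\rho)\subseteq N\mathcal C$ be the graph with vertices $a,b$ and edge set $\rho$. Let $D(\rho)$ be the cone on $\Theta(\rho)$. It has one triangle over each member of $\rho$. If $\mathcal C$ has only two objects, then (4.1) gives
$$NK/G=N\mathcal C\cup\bigcup_{\rho\in\mathcal R}D(\rho).\tag{4.2}$$

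A *whiskering* of $\rho$ is a set $\rho'=n\rho m$, where $m:a'\to a$ and $n:b\to b'$ are morphisms of $\mathcal C$. It is a pencil with the same subgroup.

Let $\mathcal C'\subseteq\mathcal C$ be a subcategory, and let $\mathcal R'$ be a set of pencils of $\mathcal C'$, each given as a whiskering of a member of $\mathcal R$. Then there is an equivariant functor
$$K(\mathcal C',\mathcal R')\to K(\mathcal C,\mathcal R).\tag{4.3}$$
It is the inclusion on $\widetilde{\mathcal C'}$ and sends $(n\rho m,U)$ to $(\rho,U+w(m))$. It sends the arrows adjoined at this object to the morphisms given in (4.1) by the lifts of $m$ and $n$. These assignments respect the defining relations.

In particular, (4.2) and (4.3) embed $D(\rho')$ in $NK/G$ for any whiskering $\rho'$ of $\rho\in\mathcal R$. The apex goes to $c_\rho$.

**Lemma 4.2.** *Let $\rho'=n\rho m$ be a whiskering of $\rho\in\mathcal R$, and let $K'=K(\mathcal C,\mathcal R\setminus\{\rho\})$. Then the inclusion*
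$$(NK'/G)\cup_{\Theta(\rho')}D(\rho')\subseteq NK/G$$
*is a homotopy equivalence.*

*Proof.* The objects $(\rho,U)$ form one orbit with stabilizer $H=H_\rho$, and there are no morphisms between distinct ones. Fix one of them, $c$. By (L), $NK/G$ is obtained from $NK'/G$ by attaching a cone on
$$\big(N(K'\downarrow c)*N(c\downarrow K')\big)/H.$$
By (4.1),
$$K'\downarrow c\cong\bigsqcup_{\alpha\in c^-}(K'\downarrow\alpha),\qquad c\downarrow K'\cong\bigsqcup_{\beta\in c^+}(\beta\downarrow K').$$
In each union the components are contractible, and $H$ permutes them simply transitively. The lifts of $m$ and $n$ equivariantly select one object in each component. The resulting inclusion of $H*H$ into the join is therefore an $H$-homotopy equivalence. The cone attached on $(H*H)/H$ is exactly $D(\rho')$. ∎

### 4.2. Mapping cones

The following is a special case of Thomason's categorical homotopy colimit [Th]. Let $\phi:J\to K$ be an equivariant functor. Form $K_\phi$ from the disjoint union of $K$, $J$ and a fixed object $*$ by putting
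$$K_\phi(j,k)=K(\phi j,k)\qquad(j\in J,\ k\in K)$$
and adding a unique morphism $j\to *$ for each $j\in J$. If $J$ and $K$ are finite loopfree categories, or finite posets, then so is $K_\phi$.

**Lemma 4.3.** *The space $NK_\phi/G$ is equivalent, relative to $NK/G$, to the mapping cone of $NJ/G\to NK/G$. The space $N(K_\phi/G)$ is equivalent, relative to $N(K/G)$, to the mapping cone of $N(J/G)\to N(K/G)$.*

*Proof.* Let $M$ be the full subcategory on the objects of $J$ and $K$. Then $NK_\phi$ is the union of $NM$ and the cone on $NJ$. The arrows $j\to\phi j$ give an equivariant deformation retraction $NM\to NK$ that restricts to $N\phi$. Passing to orbits and gluing proves the first assertion.

A functor out of $K_\phi$ consists of functors $F_J$ and $F_K$, an object $d$, and natural transformations $F_J\Rightarrow F_K\phi$ and $F_J\Rightarrow d$. Invariant data of this kind are the same as such data for $\phi/G:J/G\to K/G$. Hence $K_\phi/G=(K/G)_{\phi/G}$. Now apply the first assertion with the trivial group. ∎

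## 5. Proof of Theorem B

Proposition 2.1 shows that (2) and (3) each imply (1). For the converse we first choose a convenient model of $f$.

**Lemma 5.1.** *Every 2-connected map of finite connected CW complexes is equivalent to an inclusion $A\subseteq B$ of finite simplicial complexes such that $A$ contains the 2-skeleton $B^{(2)}$.*

*Proof.* Using a mapping cylinder and Whitehead's cell trading [Co, §7], we may assume that the source is a finite simplicial complex and that the target is obtained from it by attaching finitely many cells of dimension at least 3. Start with $A$ and $B$ both equal to the source. We show how to attach one such cell to $B$, up to homotopy, while keeping $B^{(2)}\subseteq A$ and enlarging $A$ only by a homotopy equivalence.

Call a complex $S$ *good* if it has a contractible subcomplex $T$ with $S^{(1)}\subseteq T\subseteq S^{(2)}$. If $S\subseteq B$ is good, we may take a new vertex $v$ and replace $(B,A)$ by
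$$(B\cup v*S,\ A\cup v*T).$$
This preserves the skeleton condition and the homotopy type of $A$.

A cone $u*S_0$ is good, with $T=u*S_0^{(1)}$. An iterated barycentric subdivision $S$ of $\partial\Delta^n$, with $n\ge3$, is also good. Indeed, it is the boundary of a polytope and hence shellable [BM], so $S^{(2)}$ is shellable [BW, Theorem 2.9]. Delete from $S^{(2)}$ the open triangles that are attached along their whole boundary in a shelling. What remains is contractible and contains $S^{(1)}$.

Represent the attaching map by a simplicial map $\phi:S\to B$ from such a sphere. Form the simplicial cylinder consisting of $B$ and all subsets of the sets $\tau\sqcup\phi(\tau)$, for $\tau\in S$. It is built from $B$ by adding the vertices $v$ of $S$ one at a time. When $v$ is added, its link is a cone with apex $\phi(v)$, so it is good and contractible. In this cylinder the inclusion of $S$ is homotopic to $\phi$. Finally, cone off the good subcomplex $S$. ∎

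Fix such a pair, and order the vertices of $B$. Let $Q\subseteq L$ be the posets of nonempty faces of $A\subseteq B$. We must realize the inclusion $NQ\subseteq NL$. Call the simplices of $B$ not in $A$ *new*. Each has at least four vertices. Write $\sigma-u$ for $\sigma\setminus\{u\}$.

For (2) it suffices to treat $G=\mathbb Z/p$, since we can induce from a subgroup of prime order. For (3), put $p=2$; the group is specified below.

### Step 1. A presentation of $L$

Form $\mathcal C$ from $Q$ by freely adjoining each new simplex $\sigma$ as an object, together with the following *generators*:

* an arrow $e(\sigma,u):\sigma-u\to\sigma$ for each $u\in\sigma$;
* an arrow $q(\sigma,uv):\sigma-u-v\to\sigma$ for each unordered pair of distinct vertices $u,v\in\sigma$;
* a set $Z(\sigma,u,v)$ of $p-2$ arrows $\sigma-u-v\to\sigma$ for each ordered such pair.

For $\tau\in Q$ of positive dimension, let $e(\tau,u)$ denote the morphism $\tau-u\to\tau$ of $Q$.

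No generator has its target in $Q$. So every morphism outside $Q$ has a unique *normal form*: a nonempty path of generators, preceded by a morphism of $Q$ if its source lies in $Q$. The category $\mathcal C$ is finite and loopfree.

Define $w:\mathcal C\to G$ to be zero on $Q$, and as follows on generators.

* For (2), take $G=\mathbb Z/p$. Put $w(e)=0$ and $w(q)=1$, and map each set $Z$ bijectively onto $\{2,\dots,p-1\}$.
* For (3), let $G$ be the $\mathbb F_2$-vector space with the generators as a basis. Send each generator to itself.

In both cases, for new $\sigma$ and distinct $u,v\in\sigma$, the set
$$\rho(\sigma,u,v)=\{\,e(\sigma,u)e(\sigma-u,v),\ q(\sigma,uv)\,\}\cup Z(\sigma,u,v)$$
is a pencil. Let $\mathcal R$ consist of these pencils, and put $K=K(\mathcal C,\mathcal R)$.

In $\mathcal C/\mathcal R$ the generators $q$ and those in the sets $Z$ can be eliminated. The remaining relations are
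$$e(\sigma,u)e(\sigma-u,v)=e(\sigma,v)e(\sigma-v,u),$$
which also hold when $\sigma\in Q$. The paths of $e$-arrows from $\tau$ to $\sigma$ correspond to the orderings of $\sigma\setminus\tau$, and these relations perform adjacent transpositions. Therefore $\mathcal C/\mathcal R=L$. By Lemma 4.1,
$$NL\xrightarrow{\ \simeq\ }N(K/G).\tag{5.1}$$

The orbit space $NK/G$ has surplus 2-cells. We shall cancel them without changing (5.1).

### Step 2. Spheres that are contractible in the categorical quotient

Call $\rho(\sigma,u,v)$ *marked* if $z<u<v$, where $z=\min\sigma$. Fix a marked pencil, and put $a=\sigma-z-u-v$. This face is nonempty because $\sigma$ is new. For each ordering $(i,j,k)$ of $\{z,u,v\}$ define
$$\begin{aligned}
F_{ijk}&=e(\sigma,i)\,e(\sigma-i,j)\,e(\sigma-i-j,k),\\
\pi_{ijk}&=\rho(\sigma,i,j)\,e(\sigma-i-j,k),\\
\pi'_{ijk}&=e(\sigma,i)\,\rho(\sigma-i,j,k)\qquad\text{(only if $\sigma-i$ is new).}
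\end{aligned}$$
The $\pi$'s and $\pi'$'s are whiskered pencils in $\mathcal C(a,\sigma)$. By the normal form, their nonempty pairwise intersections are exactly the following.

* $\pi_{ijk}$ and $\pi_{jik}$ share the one arrow $q(\sigma,ij)e(\sigma-i-j,k)$.
* If $\sigma-i$ is new, then $\pi_{ijk}$ and $\pi'_{ijk}$ share the one arrow $F_{ijk}$, while $\pi'_{ijk}$ and $\pi'_{ikj}$ share the one arrow $e(\sigma,i)q(\sigma-i,jk)$.
* If $\sigma-i\in A$, then $\pi_{ijk}$ and $\pi_{ikj}$ share the one arrow $F_{ijk}=F_{ikj}$.

The six orderings form a hexagon under adjacent transpositions. So these pencils form a cycle in which neighbours share one arrow and all other pairs are disjoint.

Let $\mathcal R'$ be this set of pencils. Let $\mathcal C'$ be the subcategory with objects $a,\sigma$ whose nonidentity arrows are their members. Put $J=K(\mathcal C',\mathcal R')$. By (4.3) there is an equivariant functor $J\to K$. The two quotients of $J$ are as follows.

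**(a)** *The space $N(J/G)$ is contractible.* The cycle is connected, so $\mathcal C'/\mathcal R'$ is a two-element chain. Apply Lemma 4.1.

**(b)** *The space $\Sigma=NJ/G$ becomes contractible when we remove the open triangle of $D(\pi_{uvz})$ over $F_{uvz}$.* By (4.2), $\Sigma$ is the union of the $D(\pi)$ for $\pi\in\mathcal R'$. In each $D(\pi)$, collapse the $p-2$ triangles over unshared arrows through those arrows. This leaves a disc bounded by the two shared arrows. The discs are glued cyclically and form a 2-sphere, which contains the specified triangle.

Let $\widehat K$ be obtained from $K$ by successively forming the mapping cones of the functors $J\to K$, one for each marked pencil. It is a finite loopfree $G$-category. By (a), Lemma 4.3 and (5.1),
$$NL\xrightarrow{\ \simeq\ }N(\widehat K/G).\tag{5.2}$$

### Step 3. The orbit space

We prove that the inclusion
$$NQ\longrightarrow N\widehat K/G\tag{5.3}$$
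is a homotopy equivalence.

List the pencils of $\mathcal R$ as $\rho_1,\dots,\rho_s$ in order of nondecreasing $\dim\sigma$, with the unmarked ones first in each dimension. Put $K_\nu=K(\mathcal C,\{\rho_1,\dots,\rho_\nu\})$. Define subcomplexes $D'_\nu\subseteq D_\nu\subseteq NK_\nu/G$ as follows.

* If $\rho_\nu$ is unmarked, put $D'_\nu=D_\nu=D(\rho_\nu)$.
* If $\rho_\nu=\rho(\sigma,u,v)$ is marked, put $D_\nu=D(\pi_{uvz})$. Obtain $D'_\nu$ by removing the open triangle over $F_{uvz}$. Let $\Sigma_\nu$ be the space in (b), and let $\Sigma'_\nu$ be the contractible complement of that triangle in $\Sigma_\nu$.

In the marked case, every pencil of the cycle other than $\pi_{uvz}$ is a whiskering of an earlier pencil. Indeed, the other five pencils $\rho(\sigma,i,j)$ that occur are unmarked, and the rest belong to facets of $\sigma$. So $\Sigma_\nu\to NK/G$ sends $\Sigma'_\nu$ into $(NK_{\nu-1}/G)\cup D'_\nu$. It maps the remaining open triangle homeomorphically onto $D_\nu\setminus D'_\nu$.

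Let $X_\nu$ be $NK_\nu/G$ with cones attached on $\Sigma_\kappa$ for all marked $\rho_\kappa$ with $\kappa\le\nu$. By Lemma 4.3, $X_s\simeq N\widehat K/G$ relative to $NQ$. Put
$$Y_\nu=N\mathcal C\cup D'_1\cup\dots\cup D'_\nu.$$

We claim that $Y_\nu\subseteq X_\nu$ is a homotopy equivalence. For $\nu=0$ both sides equal $N\mathcal C$. For the inductive step consider
$$Y_{\nu-1}\cup D'_\nu\ \subseteq\ X_{\nu-1}\cup D'_\nu\ \subseteq\ X_{\nu-1}\cup D_\nu\cup\operatorname{Cone}(\Sigma_\nu)\ \subseteq\ X_\nu,$$
omitting the cone if $\rho_\nu$ is unmarked.

The first inclusion is an equivalence by induction and gluing. The last is one by Lemma 4.2 and gluing. The middle inclusion is an equality in the unmarked case. In the marked case it is a pushout of $\Sigma'_\nu\subseteq\operatorname{Cone}(\Sigma_\nu)$, which is an inclusion of contractible complexes. This proves the claim.

It remains to compare $Y_s$ with $NQ$. Let $W_1\subseteq N\mathcal C$ be the union of $NQ$, the new objects, and the edges given by the generators. This inclusion is a homotopy equivalence. To see this, add the new objects in order of dimension and apply (L). By the normal form, the link of $\sigma$ when it is added has one component for each generator ending at $\sigma$, and that generator is a terminal object of its component.

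The space $Y_s$ is obtained from $N\mathcal C$ by attaching cones on graphs of parallel edges. Attaching a cone on parallel edges $f_0,\dots,f_k$ is equivalent to attaching 2-cells for the relations $f_j=f_0$, for $1\le j\le k$. Whiskering does not change the free homotopy classes of these attaching loops. A composite arrow is homotopic to the path of its factors.

Hence $Y_s$ is equivalent, relative to $NQ$, to the complex $W$ obtained from $W_1$ by attaching the following 2-cells:

* a cell for $\zeta=q(\sigma,uv)$, for each $\zeta\in Z(\sigma,u,v)$;
* a cell $[\sigma,u,v]$ for $e(\sigma,u)e(\sigma-u,v)=q(\sigma,uv)$, for each **unmarked** pencil $\rho(\sigma,u,v)$.

The complex $W$ collapses to $NQ$. First collapse each $\zeta$ with its cell. Then treat the new simplices $\sigma$ in order of decreasing dimension, writing $z=\min\sigma$.

1. For $z<u<v$, the edge $q(\sigma,uv)$ lies only on $[\sigma,v,u]$. Collapse these pairs.
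2. For $u\ne z$, the edge $e(\sigma,u)$ now lies only on $[\sigma,u,z]$. Collapse these pairs.
3. For $u\ne z$, the edge $q(\sigma,uz)$ now lies only on $[\sigma,z,u]$. Collapse these pairs.
4. The vertex $\sigma$ now lies only on $e(\sigma,z)$. Collapse this pair.

This proves that (5.3) is a homotopy equivalence. Together with (5.2) it gives the commutative square
$$\begin{array}{ccc}
NQ&\xrightarrow{\ \simeq\ }&N\widehat K/G\\
\downarrow&&\downarrow{\scriptstyle\lambda}\\
NL&\xrightarrow{\ \simeq\ }&N(\widehat K/G).
\end{array}$$
So $\lambda$ is equivalent to $f$, for either choice of $w$. This proves (2).

### Step 4. The second choice of $w$ gives a poset

Now let $G$ have the generators as a basis. Dimensions increase strictly along a path of generators, so a path is determined by the set of generators it uses. By the normal form, $w$ is therefore injective on each set $\mathcal C(b,a)$.

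Suppose $y\ne y'$ and $K(y,y')\ne\varnothing$. Let $y^+$ lie over $b$ and let $y'^-$ lie over $a$, so that $b\subseteq a$. Write $G=G_1\oplus G_2\oplus G_3$, where the summands are spanned by the generators whose targets have dimension, respectively,
$$\le\dim b,\qquad \text{in }(\dim b,\dim a],\qquad >\dim a.$$
Elements of $y^+$ differ by elements of $G_1$. Elements of $y'^-$ differ by elements of $G_3$. Also $w(\mathcal C(b,a))\subseteq G_2$.

By (4.1), a morphism $y\to y'$ is a triple $(g,m,g')$ with $(b,g)\in y^+$, $(a,g')\in y'^-$, $m\in\mathcal C(b,a)$ and $g+w(m)=g'$. For two such triples,
$$(g_1-g_2)+(w(m_1)-w(m_2))-(g'_1-g'_2)=0.$$
The three terms lie in different summands, so each vanishes and the triples coincide. Thus $K$ is a poset.

The same argument shows that each $J$ is a poset. Hence so is $\widehat K$. This proves (3) and completes the proof of Theorem B. ∎

## 6. Proof of Corollary C

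By the Novikov–Boone theorem there is a finite connected simplicial complex $A_0$ whose fundamental group $\Gamma$ has unsolvable word problem. Let $\iota\in\pi_3(A_0\vee S^3)$ be the class of the sphere. For a word representing $\gamma\in\Gamma$, form
$$B_\gamma=(A_0\vee S^3)\cup_{2\iota-\gamma\iota}e^4.$$
The inclusion $A_0\subseteq B_\gamma$ is 2-connected. If $\gamma=1$, the two cells cancel and the inclusion is a homotopy equivalence.

In general, the relative third homology of the universal covers is
$$\mathbb Z\Gamma\otimes_{\mathbb Z\langle\gamma\rangle}\big(\mathbb Z\langle\gamma\rangle/(2-\gamma)\big).$$
The second factor is $\mathbb Z/(2^m-1)$ if $\gamma$ has finite order $m$, and $\mathbb Z[1/2]$ otherwise. Since $\mathbb Z\Gamma$ is free over $\mathbb Z\langle\gamma\rangle$, this homology is nonzero whenever $\gamma\ne1$. So the inclusion is a homotopy equivalence exactly when $\gamma=1$.

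Fix once and for all a model of $A_0\subseteq A_0\vee S^3$ as in Lemma 5.1. From the word one can write down a piecewise linear attaching map for the 4-cell and compute a simplicial approximation to it. The remaining steps of Lemma 5.1 and the construction of $\widehat K$ are explicit.

We thus compute from the word a finite poset with a group action whose comparison map is a homotopy equivalence exactly when $\gamma=1$. An algorithm as in the statement would solve the word problem for $\Gamma$. ∎
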